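\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\begin{center}
{\Large\bf Complete quaternionic K\"ahler metrics which resolve\\[.3em]
the one-loop singularity of the universal hypermultiplet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The one-loop deformed universal hypermultiplet metric $g^c$ is singular if $c<0$, which is the sign occurring in string theory. It is expected that exponentially small corrections can remove the singularity, but only if they break the axion shift symmetry. We prove both assertions as statements about quaternionic K\"ahler four-manifolds. If a complete metric has a shift-invariant cusp asymptotic to $g^c$, then $c\ge0$. Without the symmetry, every sufficiently small $c<0$ occurs, for complete negatively curved metrics with no local Killing fields. For $\pi_1$-injective cusps we also show that the smallness assumption cannot be dropped.
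\end{abstract}

\tableofcontents

\section*{Introduction}
Alekseevsky, Cort\'es, Dyckmanns and Mohaupt \cite{ACDM} proved that the one-loop deformed c-map metrics of \cite{AMTV,RSV} are quaternionic K\"ahler, and that they are incomplete when the deformation parameter $c$ is negative. In dimension four this is the universal hypermultiplet metric $g^c$, see \eqref{gc}. It is defined on the product of a half-line, with coordinate $\rho$, and the Heisenberg group $N$. For $c<0$ its curvature blows up at finite distance, at $\rho=-2c$. This is the case relevant to string theory, where $c=-\chi/192\pi$ and $\chi>0$ is the Euler number of a rigid Calabi--Yau threefold \cite{APV}.

The singularity is expected to disappear when instanton corrections are added \cite{APV,Al,V}. These are exponentially small for $\rho\to\infty$ and are invariant only under a lattice $\Gamma\subset N$. D-instanton corrections, of size $e^{-\mathrm{const}\sqrt\rho}$, preserve the centre of $N$, which shifts the axion. Five-brane corrections, of size $e^{-\mathrm{const}\,\rho}$, do not. Exact D-instanton corrected metrics were obtained in \cite{AB,CT}. The singularity persists in the cases examined in \cite{AB}, which led to the suggestion that five-branes are indispensable. Explicit five-brane corrections are known to first order \cite{APV,ABe}. On the geometric side, the complete examples of \cite{CDS,CRT,LL} all retain the axion symmetry and have $c\ge0$. To our knowledge it was open whether any complete quaternionic K\"ahler metric is asymptotic to $g^c$ with $c<0$, or whether this is forbidden, as a negative mass would be.

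In this paper we answer this question. We call a complete quaternionic K\"ahler four-manifold with a cusp asymptotic to $g^c/\Gamma$ a completion of type $(c,\Gamma)$, see Definition \ref{def}. Theorem \ref{nogo} says that a completion whose cusp is invariant under the axion shift has $c\ge0$, whatever its topology. So no choice of D-instanton corrections removes the singularity. Our main result, Theorem \ref{main}, says that corrections of five-brane type do remove it. From a theta function of charge $k>0$ we construct an analytic family of complete metrics $g_t$ whose one-loop parameter is
\[ c(t)=-\frac{3}{2k}\,t^2+O(t^3). \]
It has the following consequence.

\begin{Cor}\label{cor}
For every lattice $\Gamma\subset N$ there is $c_\Gamma<0$ such that a completion of type $(c,\Gamma)$ exists for all $c>c_\Gamma$. For every $c<0$, every lattice has a subgroup $\Gamma$ of finite index for which a completion of type $(c,\Gamma)$ exists.
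\end{Cor}

Our completions have $\pi_1$-injective cusps. Theorem \ref{bound} shows that in this class a threshold must exist: $c$ is bounded below by a constant depending only on $\Gamma$.

The construction uses Pleba\'nski's description of the metrics by $\mathrm{SO}(3)$-connections \cite{Pl,CDJ,F}. The cusp lies at $\rho=\infty$. At the other end, $\rho=0$, we let the CR structure at infinity vary. This freedom was used by Biquard \cite{B} to deform the complex hyperbolic metric on the ball. Theta functions appear in the five-brane corrections of \cite{APV,ABe}, and the averaging in Section \ref{boundSec} is modelled on \cite{CFG}. The new point in the construction is that the condition at $\rho=0$ fixes $c$ at second order, and that one particular mode makes it negative.

Our results concern dimension four. We do not claim that $g_t$ is the metric selected by string theory. It has infinite volume, and we do not estimate $c_\Gamma$. The existence of a complete example of finite volume that is not locally symmetric \cite{CRT} remains open.

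\section{The universal hypermultiplet revisited}
In this section we define completions and write the quaternionic K\"ahler condition as an equation for one complex one-form.

\subsection{The metric and its completions}
Let $N=\C\times\R$ with the product $(w,\phi)(w',\phi')=(w+w',\phi+\phi'+\frac12\mathrm{Im}\,\bar ww')$. The forms $dw$, $d\bar w$ and $\eta=d\phi-\frac12\mathrm{Im}(\bar w\,dw)$ are left-invariant. Denote the dual vector fields by $X,\bar X$ and $T=\partial_\phi$. Then
\[ d\eta=-\tfrac i2\,dw\wedge d\bar w,\qquad [X,\bar X]=\tfrac i2T . \]
On $\{\rho>\max(0,-2c)\}\times N$ consider
\begin{equation}\label{gc}
g^c=\frac1{4\rho^2}\left(\frac{\rho+2c}{\rho+c}\,d\rho^2+\frac{\rho+c}{\rho+2c}\,\eta^2+(\rho+2c)|dw|^2\right).
\end{equation}
For $w=\sqrt2(\tilde\zeta_0+i\zeta^0)$ this is the metric $g^c_{UH}$ of \cite[App.\ A]{ACDM}. It is quaternionic K\"ahler, by which we always mean oriented and Einstein with $W^+=0$ and scalar curvature $-24$. It is complete for $c\ge0$, and $g^0$ is the metric of $\C H^2$. By \cite{CS} its Weyl tensor satisfies
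\begin{equation}\label{weyl}
|W|=\mathrm{const}\cdot\rho^3/(\rho+2c)^3,
\end{equation}
with a positive constant independent of $c$. The dilations $\delta_\lambda(\rho,w,\phi)=(\lambda\rho,\sqrt\lambda\,w,\lambda\phi)$ satisfy $\delta_\lambda^*g^c=g^{c/\lambda}$. For a lattice $\Gamma\subset N$ we put $Y=\Gamma\backslash N$, we denote its projection to $\C$ by $\bar\Gamma$, and we write $\langle u\rangle$ for the mean of a function over $Y$.

\begin{Def}\label{def}
A {\em completion of type $(c,\Gamma)$} is a complete connected quaternionic K\"ahler four-manifold $(M,g)$ with an embedding $\Phi:(\rho_0,\infty)\times Y\to M$ such that $\Phi^*g-g^c$ and its first two covariant derivatives are $O(\rho^{-3})$ with respect to $g^c$. It is {\em incompressible} if $\Gamma\to\pi_1(M)$ is injective.
\end{Def}

\subsection{The equation for the connection}
Let $A=(A^1,A^2,A^3)$ be real one-forms on a four-manifold and put $F^i=dA^i+A^j\wedge A^k$ for cyclic $(i,j,k)$. We use the following result of \cite{Pl,CDJ}, see \cite[Thm.\ 2.1]{F}. Suppose that $F^i\wedge F^j=8\delta^{ij}\mathrm{vol}$ for a volume form $\mathrm{vol}$. Let $g_A$ be the metric with this volume form for which the $F^i$ are self-dual. Then $g_A$ is Einstein with $W^+=0$ and scalar curvature $\pm24$, and $A$ is its Levi-Civita connection on $\Lambda^+$ in the frame $(F^i)$.

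Write $\alpha=A^1$, $B=A^2+iA^3$ and
\[ F=F^1=d\alpha+\tfrac i2B\wedge\bar B,\qquad G=F^2+iF^3=dB+i\alpha\wedge B. \]
The equations become $G\wedge G=F\wedge G=0$ and $2F\wedge F=G\wedge\bar G$. \emph{From now on we fix $\alpha=\eta/2\rho$.} For $B^c=\rho^{-1}\sqrt{\rho+c}\,dw$ we find
\[ F=\frac{\eta\wedge d\rho+(\rho+2c)\frac i2dw\wedge d\bar w}{2\rho^2},\qquad
G=\frac{(i(\rho+c)\eta-(\rho+2c)d\rho)\wedge dw}{2\rho^2\sqrt{\rho+c}}, \]
so $B^c$ is a solution and its metric is $g^c$.

We work in the coframe $f=(d\rho-i\eta)/\rho$, $e=dw/\sqrt\rho$, in which $g^0=\frac14(|f|^2+|e|^2)$. The vector fields dual to $f,\bar f,e,\bar e$ are $D,\bar D,Z,\bar Z$, where
\[ D=\tfrac12\rho(\partial_\rho+iT),\qquad Z=\sqrt\rho\,X. \]
With $d_\alpha=d+i\alpha\wedge$ and $\alpha=\frac i4(f-\bar f)$ we have
\begin{equation}\label{str}
\begin{aligned}
d_\alpha e&=-\tfrac12f\wedge e,& d_\alpha f&=\tfrac14f\wedge\bar f-\tfrac12e\wedge\bar e,\\
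d_\alpha\bar e&=-\tfrac12f\wedge\bar e,& d_\alpha\bar f&=-\tfrac34f\wedge\bar f+\tfrac12e\wedge\bar e.
\end{aligned}
\end{equation}
For $B^0=e$ the curvature is $F_0=\frac i4(f\wedge\bar f+e\wedge\bar e)$, $G_0=\frac12e\wedge f$. Put $\Omega=G_0\wedge\bar G_0=-\frac14f\wedge\bar f\wedge e\wedge\bar e$. The equation to be solved is $Q(B)=0$, where $Q=(Q_2,Q_1,Q_0)$ and
\[ Q_2=-\frac{G\wedge G}{4\Omega},\qquad Q_1=\frac{iF\wedge G}{\Omega},\qquad Q_0=\frac{2F\wedge F-G\wedge\bar G}{2\Omega}. \]

\begin{Lem}\label{lin}
The derivative $\cL$ of $Q$ at $e$ in the direction $\beta=be+\psi\bar e+\sigma f+\tau\bar f$ is
\begin{align*}
\cL_2&=\bar D\psi-\bar Z\tau,\\
\cL_1&=(D+\tfrac34)\tau-(\bar D+\tfrac14)\sigma+Z\psi-\bar Zb,\\
\cL_0&=2\re\big[(D+\tfrac12)b-Z\sigma\big].
\end{align*}
\end{Lem}
\pf By \eqref{str}, the coefficients of $f\wedge e$, $\bar f\wedge\bar e$, $f\wedge\bar f$ and $e\wedge\bar e$ in the variation $d_\alpha\beta$ of $G$ are
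\[ (D-\tfrac12)b-Z\sigma,\quad \bar D\psi-\bar Z\tau,\quad (D-\tfrac34)\tau-(\bar D-\tfrac14)\sigma,\quad Z\psi-\bar Zb+\tfrac12(\tau-\sigma). \]
The coefficients of $f\wedge\bar f$, $e\wedge\bar e$ and $\bar f\wedge\bar e$ in the variation $\frac i2(\beta\wedge\bar e+e\wedge\bar\beta)$ of $F$ are $0$, $i\,\re b$ and $\frac i2\tau$. Taking exterior products with $F_0$, $G_0$ and $\bar G_0$ gives the formulas. \qed

A \emph{theta function of charge} $k>0$ is a nonzero function $\vartheta$ on $Y$ with $T\vartheta=ik\vartheta$ and $X\vartheta=0$. Such functions exist whenever $e^{ik\phi}$ is trivial on the centre of $\Gamma$.

\begin{Lem}\label{mode}
Let $\vartheta$ be a theta function of charge $k$ and $\psi=e^{-k\rho}\vartheta$. Then $B=e+t\psi\bar e$ satisfies $Q_2=Q_1=0$ and
\[ Q_0=t^2\big(\tfrac12(1+2k\rho)^2-1\big)|\psi|^2. \]
\end{Lem}
\pf We have $\bar D\psi=Z\psi=0$ and $D\psi=-k\rho\psi$. Hence
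\begin{equation}\label{FG}
\begin{aligned}
F&=\tfrac i4\big(f\wedge\bar f+(1-2t^2|\psi|^2)\,e\wedge\bar e\big),\\
G&=\tfrac12\big(e+t(1+2k\rho)\psi\bar e\big)\wedge f.
\end{aligned}
\end{equation}
So $G\wedge G=F\wedge G=0$, $2F\wedge F=(1-2t^2|\psi|^2)\Omega$ and $G\wedge\bar G=(1-t^2(1+2k\rho)^2|\psi|^2)\Omega$. \qed

\section{Completions with axion symmetry}
In this section we show that corrections which preserve $T$ cannot remove the singularity.

\begin{Th}\label{nogo}
Let $(M,g)$ be a completion of type $(c,\Gamma)$. If $\Phi^*g$ is invariant under $T$, then $c\ge0$.
\end{Th}
\pf Einstein metrics are real analytic. So, after passing to the covering defined by the image of $\Gamma$, the field $T$ extends to a Killing field $K$ on $M$ \cite{No}. Let $r$ be the constant multiple of $|(\nabla K)^+|^{-1}$ which equals $\rho$ in the case of $g^c$. Where $K$ and $(\nabla K)^+$ do not vanish, the metric has the Przanowski--Tod form \cite{Pr,To}
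\begin{equation}\label{toda}
\begin{gathered}
g=\frac{P(dr^2+e^u|dz|^2)+P^{-1}\Theta^2}{4r^2},\\
P=2-ru_r>0,\qquad 4u_{z\bar z}+(e^u)_{rr}=0.
\end{gathered}
\end{equation}
Here $\Theta(K)=1$, and $z$ is any holomorphic coordinate on the quotient of a level set of $r$ by $K$, extended to be constant along the gradient lines of $r$.

Far out in the cusp $r=\rho(1+O(\rho^{-3}))$. There the level sets are circle bundles over tori, which the gradient flow identifies conformally with a single torus $C$. Let $|dz|^2$ be the flat conformal metric on $C$ with the same area as $\C/\bar\Gamma$. The metric $e^u|dz|^2$ is determined algebraically by $g$, $K$ and $(\nabla K)^+$. Thus $(r+c)^{-1}e^u|dz|^2$, projected from the level set to $\C/\bar\Gamma$, equals $|dw|^2+O(r^{-3})$ in $C^1$. The Schauder estimates for isothermal coordinates give
\begin{equation}\label{asym}
e^u=r+c+O(r^{-2})\qquad\text{uniformly on }C.
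\end{equation}

For $z\in C$, follow the gradient line downwards for as long as $K\ne0$. This defines $u(z,r)$ on an open set $\{r>r_-(z)\}$, where $r_-\ge0$. Since $P>0$, the function $u-2\log r$ is decreasing in $r$.

We claim that $u(z,r)\to+\infty$ as $r\downarrow r_-(z)$ if $r_-(z)>0$. Otherwise $P\,dr/r$ is integrable near $r_-(z)$. By the Cauchy--Schwarz inequality the length element $ds=\sqrt P\,dr/2r$ is integrable too. As $M$ is complete, the line has an end point, and $K$ vanishes there by maximality. Hence $|K|\le\mathrm{const}\cdot s$, where $s$ is the arc length from the end point. But then $P\,dr/r=ds/(r|K|)$ is not integrable, a contradiction.

Put $u=+\infty$ for $r\le r_-(z)$. Then $u$ is lower semicontinuous on $C\times\R^{>0}$. Indeed, let $(z_i,r_i)\to(z,r)$ with $u(z_i,r_i)\le m$. By monotonicity, $u(z,r')\le m+2\log(r'/r)$ for all $r'>\max(r,r_-(z))$. By the claim, $r>r_-(z)$, and so $u(z,r)\le m$.

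Suppose now that $c<0$, and consider $e^u-r+a\sqrt r$ for small $a>0$. Its lower limit as $r\to0$ is nonnegative. By \eqref{asym} it takes negative values and tends to $+\infty$ as $r\to\infty$. It therefore attains a finite minimum. At that point $u_{z\bar z}\ge0$ and $(e^u)_{rr}\ge\frac a4r^{-3/2}>0$, contradicting \eqref{toda}. \qed

\section{The linearized equation}
In this section we choose Banach spaces on $\R^{>0}\times Y$ in which the linearization of $Q$ is surjective. Constants may depend on $\Gamma$.

\subsection{Function spaces}
We have $X^*=-\bar X$ and $[X,\bar X]=\frac i2T$. Hence the functions of mean zero in $L^2(Y)$ split orthogonally into subspaces on which $T=ik$, each spanned by unit vectors $h_n$ with
\begin{equation}\label{ladder}
Xh_n=s_nh_{n-1},\qquad \bar Xh_{n-1}=-s_nh_n.
\end{equation}
For $k>0$ the $h_n$, $n\ge0$, are orthonormal and $s_n=\sqrt{kn/2}$; we put $h_n=0$, $s_n=0$ for $n<0$. For $k=0$ the $h_n$, $n\in\mathbb Z$, are unit multiples of one nontrivial character of $\C/\bar\Gamma$, and $s_n>0$ is independent of $n$. The subspaces with $k<0$ are the conjugates of those with $k>0$.

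Let $\Lambda=(1-X\bar X-\bar XX)^{1/2}$ and let $H^s$ be the domain of $\Lambda^s$. For integer $s$, it consists of the functions with $s$ derivatives along $X,\bar X$ in $L^2$. Since $T$ is a commutator, $H^4\subset W^{2,2}(Y)\subset C^0(Y)$. So $H^8$ is a Banach algebra.

Let $V_I$ denote a word of length $|I|$ in the vector fields $\rho\partial_\rho,\rho T,Z,\bar Z$. For $\kappa\ge0$, let $\cH_l$ be the Hilbert space with the norm
\[ \|u\|_l^2=\sum_{|I|\le l}\int_0^\infty\|V_Iu(\rho)\|_{H^8}^2\,\rho^{-1/2}e^{2\kappa\sqrt\rho}\,\frac{d\rho}\rho . \]
Let $\cB_l$ be the Banach algebra of functions for which $V_Iu(\rho)$, $|I|\le l$, is bounded in $H^8$. The Sobolev inequality on the intervals $[\rho,2\rho]$ gives
\begin{equation}\label{sup}
\|V_Iu(\rho)\|_{H^8}\le C\rho^{1/4}e^{-\kappa\sqrt\rho}\,\|u\|_{l+1},\qquad |I|\le l.
\end{equation}
For $\kappa>0$ and $l\ge1$ it follows that $\cH_{l+1}\subset\cB_l$ and that $\cH_l$ is an algebra and a $\cB_l$-module.

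Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\xi\in H^{17/2}$ put
\[ E\xi=\chi(\rho\Lambda^2)\,\xi . \]
This function vanishes for $\rho\ge2$ and tends to $\xi$ as $\rho\to0$. If $|I|\ge1$, then $V_IEh_n$ has norm $O(\sqrt\rho\,\Lambda)$ and is supported in $\rho\Lambda^2\le2$. Integrating, we see that $E:H^{17/2}\to\cB_l$ and $V_IE:H^{17/2}\to\cH_l$ are bounded for all $l$ and all $|I|\ge1$.

Consider triples $\mathbf x=(c,\xi,\beta)$, where $c\in\R$, $\xi\in H^{17/2}$, and $\beta$ is a complex one-form with components $b,\psi,\sigma,\tau\in\cH_{l+1}$. For small $\mathbf x$ put $\Psi=E\xi$ and
\begin{equation}\label{ansatz}
B(\mathbf x)=\sqrt{1+\frac{c(1-\chi(\rho))}{\rho}}\;\frac{e+\Psi\bar e}{\sqrt{1-|\Psi|^2}}+\beta .
\end{equation}
Note that $B(\mathbf x)=B^c+\beta$ for $\rho\ge2$.

\begin{Lem}\label{analytic}
For $\kappa>0$ and $l\ge1$, the map $\mathbf x\mapsto Q(B(\mathbf x))$ is real analytic near $0$, with values in the triples $q=(q_2,q_1,q_0)$ of functions in $\cH_l$ with $q_0$ real. Its derivative at $0$ is
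\[ L(c,\xi,\beta)=\cL\Big(\frac{c(1-\chi)}{2\rho}\,e+(E\xi)\,\bar e+\beta\Big). \]
\end{Lem}
\pf $Q$ is a polynomial with constant coefficients in the components of $B$ and their first derivatives $V_I$. The terms containing $\beta$ lie in $\cH_l$ by the module property, so let $\beta=0$. Then $Q$ vanishes for $\rho\ge2$. For $\rho\le1$ it is an analytic function of $\Psi$ and its first derivatives.

If $\Psi$ is constant, then $w\mapsto(w+\Psi\bar w)/\sqrt{1-|\Psi|^2}$ preserves area and defines an automorphism of $N$ preserving $\eta$. So $B$ is a pullback of the solution $e$, and $Q=0$. Consequently, for $\rho\le1$, $Q$ is a combination of the functions $V_I\Psi,V_I\bar\Psi\in\cH_l$, $|I|=1$, with coefficients in $\cB_l$ that are analytic in $\xi$. The compact range $1\le\rho\le2$ causes no difficulty. \qed

\subsection{A uniform estimate}
We complexify $\cL$, regarding conjugate components as independent. Give $\psi$ the weight $2$, give $\sigma,\tau$ the weight $1$, give $b$ the weight $0$, and give $\cL_j$ the weight $j$. Conjugate components receive the opposite weights.

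Fix a subspace \eqref{ladder} with $k\ge0$, and an integer $m\ge-2$ (only $m=0$ if $k=0$). The associated \emph{block} consists of the data whose components of weight $j$ are functions of $\rho$ times $h_{m+j}$. By Lemma \ref{lin}, $\cL$ preserves each block. The blocks and the conjugates of those with $k>0$ span all data of mean zero. On a block put
\[ p^2=k+\sum_{j=-1}^2s_{m+j}^2,\qquad \nu=\frac k{p^2},\qquad a_j=\frac{s_{m+j}}p,\qquad x=p^2\rho . \]
The numbers $p$ have a positive lower bound, and $\Lambda$ is uniformly comparable to $p$ on the block. Also $\nu+\sum a_j^2=1$. Consecutive $s_n^2$ differ by at most $k/2$, so
\begin{equation}\label{ell}
7\nu+4a_j^2\ge1\qquad(-1\le j\le2).
\end{equation}

For the measure $d\rho/\rho$ we have $D^*=-\bar D$ and $Z^*=-\bar Z$. Let $v=(v_{-2},\dots,v_2)$ lie in the target of $\cL$. After changing the sign of $v_{-1}$, the eight components of $\cL^*v$ are, up to sign,
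\[ (D-\tfrac{2-j}4)v_j+\bar Zv_{j-1},\qquad(\bar D-\tfrac{1+j}4)v_{j-1}-Zv_j\qquad(-1\le j\le2). \]
On a block, twice these expressions are
\begin{equation}\label{ode}
\begin{aligned}
P_j^+v&=\dot v_j-(\nu x+\tfrac{2-j}2)\,v_j-2a_j\sqrt x\,v_{j-1},\\
P_j^-v&=\dot v_{j-1}+(\nu x-\tfrac{1+j}2)\,v_{j-1}-2a_j\sqrt x\,v_j,
\end{aligned}
\end{equation}
where the dot denotes $x\,d/dx$. If $h_{m+j}=0$, we call $v_j$ \emph{absent} and set it to zero.

Let $\gamma$ be the element of the block with $\bar\psi=\chi(x)h_{m-2}$ and all other components zero. Pairing with $\cL\gamma$ defines the functional
\[ \ell(v)=\frac12\int_0^\infty\big((\dot\chi-\nu x\chi)\,v_{-2}+2a_{-1}\sqrt x\,\chi\,v_{-1}\big)\frac{dx}x . \]
Finally put
\[ \omega=1+\sqrt x+\nu x,\qquad\|v\|^2=\int_0^\infty|v|^2x^{1/2}\frac{dx}x,\qquad\|v\|_*=\|\dot v\|+\|\omega v\| . \]
The functional $\ell$ is bounded for $\|\cdot\|$.

\begin{Lem}\label{est}
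There is a constant $C$, independent of the block, such that $\|v\|_*\le C(\|\cL^*v\|+|\ell(v)|)$ whenever $\|v\|_*<\infty$.
\end{Lem}
\pf We first show that, for some fixed compact interval $J\subset\R^{>0}$,
\begin{equation}\label{semi}
\|v\|_*\le C\big(\|\cL^*v\|+\|v\|_{L^2(J)}\big).
\end{equation}
Suppose that $v$ is supported at large $x$, and put $y=x^{1/4}(v_j,v_{j-1})$. Then
\[ x^{1/4}(P_j^+v,P_j^-v)=\dot y-Sy+O(|y|),\qquad S=\begin{pmatrix}\nu x&2a_j\sqrt x\\2a_j\sqrt x&-\nu x\end{pmatrix}. \]
Here $S^2=\mu^2\,\mathrm{Id}$ with $\mu$ uniformly comparable to $\omega$, by \eqref{ell}, and $|\dot S|\le\mu$. In $L^2(dx/x)$ we have
\[ |\dot y-Sy|^2=|\dot y|^2+|\mu y|^2+(\dot Sy,y). \]
This gives \eqref{semi} without the last term.

Suppose that $v$ is supported at small $x$. Each $\dot v_j-\lambda_jv_j$, for a suitable $\lambda_j\ge0$, is one of the expressions \eqref{ode} up to $O(\sqrt x|v|)$. Moreover
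\[ \|\dot v_j-\lambda_jv_j\|^2=\|\dot v_j+\tfrac14v_j\|^2+(\lambda_j+\tfrac14)^2\|v_j\|^2, \]
so the same conclusion holds. On compact intervals, \eqref{ode} bounds $\dot v$ by $\cL^*v$ and $v$. A partition of unity proves \eqref{semi}.

If the lemma fails, there are blocks and functions with $\|v\|_*=1$ and $\|\cL^*v\|+|\ell(v)|\to0$. Pass to a subsequence on which $\nu$ and the $a_j$ converge and the same components are absent. By \eqref{semi} and Rellich's theorem we obtain a limit $v\neq0$ with
\[ \|v\|_*<\infty,\qquad P_j^\pm v=0,\qquad \ell(v)=0 \]
for the limiting parameters. We show that this is impossible.

Assume first that $v_{-2}$ is not absent. Then $a:=a_{-1}$ satisfies $a^2\ge\nu/2$, so $a>0$ by \eqref{ell}. The equations $P_{-1}^\pm v=0$ read
\[ \dot v_{-1}=(\nu x+\tfrac32)v_{-1}+2a\sqrt x\,v_{-2},\qquad \dot v_{-2}=-\nu x\,v_{-2}+2a\sqrt x\,v_{-1}. \]
Near $0$ we have $v=O(x^{-1/4})$. So $\dot v_{-2}=O(x^{1/4})$ and $v_{-2}(0)$ exists. The integrand of $\ell$ is the derivative of $\chi v_{-2}$, whence $v_{-2}(0)=-2\ell(v)=0$. The two equations now give, successively, $v_{-2}=O(x^{1/4})$, $v_{-1}=O(x^{3/4})$ and $v_{-2}=O(x^{5/4})$. They also give
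\[ x\frac d{dx}\Big(x^{-3/2}\re v_{-1}\bar v_{-2}\Big)=\frac{2a}x\big(|v_{-1}|^2+|v_{-2}|^2\big). \]
The function being differentiated tends to zero as $x\to0$, and along a sequence $x\to\infty$. Hence $v_{-2}=0$.

So $v_{-2}=0$ in all cases. If $v_{j-1}=0$, then $P_j^+v=0$ shows that $v_j$ is a multiple of $x^{(2-j)/2}e^{\nu x}$, which has infinite norm. By induction $v=0$. \qed

\subsection{Surjectivity}
\begin{Prop}\label{onto}
For every $l\ge1$ and all sufficiently small $\kappa>0$, the operator $L$ of Lemma \ref{analytic} is surjective.
\end{Prop}
\pf The operator preserves the splitting into data constant on $Y$ and data of mean zero. The first part is treated in Lemma \ref{inv}. For the second part we take $c=0$ and begin with $\kappa=0$.

On a block, \eqref{ladder} shows that $\|u\|_l$ is uniformly comparable to $p^{17/2}[u]_l$, where
\[ [u]_l=\sum_{i+j\le l}\big\|x^{-1/2}\omega^i(x\tfrac d{dx})^ju\big\| . \]
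Let $q$ lie in the block. By Lemma \ref{est} and the Lax--Milgram theorem there is $v$ with $\|v\|_*\le C[q]_0$ and
\begin{equation}\label{LM}
\cL\big(x^{1/2}\cL^*v\big)+\ell(v)\,\cL\gamma=q .
\end{equation}
Pair \eqref{LM} with $\omega^{2i}v$, first truncating $\omega$ at a large value. Since $|\dot\omega|\le\omega$, the commutator $[\cL^*,\omega^i]$ is $O(\omega^i)$. With \eqref{semi} we obtain
\[ \|\omega^iv\|_*\le C\big([q]_{i-1}+\|\omega^{i-1}v\|_*\big),\qquad 1\le i\le l+1 . \]
Equation \eqref{LM} is a second order system for $x^{1/2}v$. Its leading coefficient is constant and invertible. The next two coefficients are $O(\omega)$ and $O(\omega^2)$, as are their derivatives. Differentiating it gives $[x^{1/2}v]_{l+2}\le C[q]_l$. Thus $\beta=x^{1/2}\cL^*v$ satisfies
\[ \cL(\beta+\ell(v)\gamma)=q,\qquad[\beta]_{l+1}+|\ell(v)|\le C[q]_l . \]
The function $\chi(x)-\chi(\rho\Lambda^2)$ is uniformly smooth and supported in a fixed compact $x$-interval. So, after modifying $\beta$, the term $\ell(v)\gamma$ comes from the boundary datum $\bar\xi=\ell(v)h_{m-2}$. Its $H^{17/2}$-norm is comparable to $p^{17/2}|\ell(v)|$. We sum over the blocks, treat $k<0$ by conjugation and take real parts. This gives a bounded right inverse for $\kappa=0$.

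On functions of mean zero, $\sqrt\rho\le C\omega$. Hence multiplication by $\sqrt\rho$ is bounded $\cH_{l+1}\to\cH_l$, and multiplication by $e^{\kappa\sqrt\rho}$ identifies the spaces for $\kappa$ with those for $0$. The map $\xi\mapsto\sqrt\rho\,E\xi\in\cH_l$ is also bounded. Now $e^{\kappa\sqrt\rho}\cL e^{-\kappa\sqrt\rho}-\cL$ is $\kappa\sqrt\rho$ times a constant matrix. So the conjugated operator still has a right inverse for small $\kappa$. Since $(e^{-\kappa\sqrt\rho}-1)E\xi\in\cH_{l+1}$, the proposition follows. \qed

\section{Completions with negative one-loop parameter}
We now solve the nonlinear equation and compute $c$. All $C^l$-norms in this section refer to $g^0$. The metrics are of class $C^l$ in the given coordinates; being Einstein, they are analytic in harmonic coordinates.

\begin{Th}\label{main}
Let $\Gamma\subset N$ be a lattice, let $\vartheta$ be a theta function of charge $k>0$ with $\langle|\vartheta|^2\rangle=1$, and let $l\ge4$. There are $\kappa,t_0>0$, an analytic function $c(t)$ and an analytic family of complete, negatively curved quaternionic K\"ahler metrics $g_t$, $|t|<t_0$, on $\R^{>0}\times Y$ with the following properties.
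\begin{enumerate}
\item[(i)] $g_t=g^0+t\,(k\rho+\frac12)\,e^{-k\rho}\,\re(\vartheta\,\bar e^2)+O(t^2)$, uniformly in $C^l$.
\item[(ii)] $g_t-g^{c(t)}=O(e^{-\kappa\sqrt\rho})$ in $C^l$ as $\rho\to\infty$.
\item[(iii)] $c(t)=-\dfrac3{2k}\,t^2+O(t^3)$.
\item[(iv)] For $t\ne0$, the metric $g_t$ has no nonzero local Killing field.
\end{enumerate}
\end{Th}
\pf We apply the previous section with $l+1$ in place of $l$. Let $\mathcal R$ be a bounded right inverse of $L$. Put
\[ \psi=e^{-k\rho}\vartheta,\qquad\mathbf x_1=\big(0,\vartheta,(\psi-E\vartheta)\bar e\big). \]
This is an admissible triple, because $\psi-E\vartheta$ is $O(\rho)$ at $0$ and decays like $e^{-k\rho}$ at infinity. By Lemma \ref{mode}, $L\mathbf x_1=\cL(\psi\bar e)=0$. So $Q(B(t\mathbf x_1))=t^2q+O(t^3)$ for some $q$. The implicit function theorem gives an analytic curve $y(t)=-t^2q+O(t^3)$ such that
\[ B_t=B\big(t\mathbf x_1+\mathcal Ry(t)\big) \]
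solves $Q(B_t)=0$. Let $c(t)$ be the first component of $\mathcal Ry(t)$.

By \eqref{sup}, the curvature forms of $B_t$ are uniformly $C^l$-close to $F_0,G_0$. They therefore define a quaternionic K\"ahler metric $g_t$ uniformly $C^l$-close to $g^0$. In particular $g_t$ is complete and negatively curved. Since $B_t=e+t\psi\bar e+O(t^2)$, formula \eqref{FG} shows that
\[ g_t=\tfrac14\big(|f|^2+|e+t(1+2k\rho)\psi\bar e|^2\big)+O(t^2). \]
This is (i). For $\rho\ge2$ the form $B_t-B^{c(t)}$ is the $\beta$-component, so (ii) follows from \eqref{sup} after decreasing $\kappa$.

To prove (iii), consider the bounded functional $I(q)=2\int_0^\infty\langle q_0\rangle\,d\rho$. By Lemma \ref{lin},
\begin{equation}\label{flux}
\langle\cL_0\rangle=\frac d{d\rho}\big(\rho\,\re\langle b\rangle\big).
\end{equation}
Hence $I(L(c,\xi,\beta))=c$, and so $c(t)=I(y(t))=-t^2I(q)+O(t^3)$. With $\Psi=E\vartheta$, formula \eqref{ansatz} gives
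\[ B(t\mathbf x_1)=e+t\psi\bar e+\tfrac12t^2|\Psi|^2e+O(t^3). \]
By Lemma \ref{mode},
\[ q_0=\big(\tfrac12(1+2k\rho)^2-1\big)e^{-2k\rho}|\vartheta|^2+\cL_0\big(\tfrac12|\Psi|^2e\big). \]
The last term does not contribute to $I$, by \eqref{flux}. Substituting $s=2k\rho$, we obtain
\[ I(q)=\frac1k\int_0^\infty\big(\tfrac12(1+s)^2-1\big)e^{-s}\,ds=\frac3{2k}. \]

It remains to prove (iv). For $g$ near $g^0$ the endomorphism $W^-$ has a distinguished simple eigenvalue, continuing that of $g^0$. Let $U(g)$ be the trace-free part of the restriction of $W^-$ to the plane orthogonal to this eigenline. For $g^0$ the plane is spanned by the real and imaginary parts of $f\wedge\bar e$, and $U(g^0)=0$. Let $U'$ be the derivative of $U(g_t)$ at $t=0$. We have $d\psi=-k\rho\,\psi f+O(\sqrt\rho\,e^{-k\rho})$. So (i) and the principal symbol of the linearized curvature give
\[ U'=\mathrm{const}\cdot(k\rho)^3\,\re\big(\psi\,(f\wedge\bar e)^{\otimes2}\big)+O(\rho^{5/2}e^{-k\rho}),\qquad\mathrm{const}\ne0 . \]
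Thus $U'\ne0$. Its second Lie derivative along $T$ is $-k^2U'$, so $U'$ is not $T$-invariant.

Suppose that (iv) fails for a sequence $t_i\to0$, $t_i\neq0$. Local Killing fields extend to the universal covering \cite{No}, where they are determined by their $1$-jets at a point. Along a subsequence, the Killing algebras converge to a nonzero $\Gamma$-invariant subspace of $\mathfrak{su}(2,1)$. As $\Gamma$ is unipotent, this subspace contains a nonzero fixed vector. That vector is fixed by $N$, so it is a multiple of $T$. We obtain Killing fields $K_i\to T$ which preserve $U(g_{t_i})/t_i$. In the limit $T$ preserves $U'$, a contradiction. \qed

\noindent{\it Proof of Corollary \ref{cor}:\ \ } By (iii), the values $c(t)$ cover an interval $(c_\Gamma,0)$. For $c\ge0$ the metric $g^c$ is itself complete. This proves the first assertion.

For the second, choose generators $\gamma_1,\gamma_2,z$ of the given lattice $\Gamma_0$ with $z$ central. After conjugating in $N$, we may assume that $\phi(\gamma_1)=\phi(\gamma_2)=0$. Then $\delta_{n^2}\gamma_j=\gamma_j^n$ and $\delta_{n^2}z=z^{n^2}$. So $\Gamma=\delta_{n^2}\Gamma_0$ has finite index in $\Gamma_0$. By dilation, it admits completions for all $c>n^2c_{\Gamma_0}$. \qed

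\begin{Rem}\rm
Every metric produced by the HK/QK correspondence has a Killing field. By (iv), the metrics $g_t$, $t\ne0$, do not arise in this way, even locally.
\end{Rem}

\section{A lower bound for the one-loop parameter}\label{boundSec}
In this section we show that the dependence on the lattice in Corollary \ref{cor} is unavoidable for incompressible completions. Let $d(\Gamma)$ be the diameter of the flat torus $\C/\bar\Gamma$.

\begin{Th}\label{bound}
There is a universal constant $C$ such that every incompressible completion of type $(c,\Gamma)$ satisfies $c\ge-C\,d(\Gamma)^2$.
\end{Th}

The proof shows that the approximation by $g^c$ propagates out of the cusp for as long as the cross-sections are small. Fix $c_0\in(0,\frac1{100})$ so small that Lemma \ref{slice} holds for $|c|\le2c_0$.

Let $(\tilde M,g)$ be a complete quaternionic K\"ahler four-manifold. A \emph{chart of type $(\ep,c)$} in $\tilde M$, where $-c_0\le c\le0$, consists of a lattice $\Gamma\subset N$ with $d(\Gamma)=\ep$, an isometric action of $\Gamma$ on $\tilde M$, and an equivariant immersion $\Phi:[\frac12,2]\times N\to\tilde M$. We require that
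\[ \|\Phi^*g-g^c\|_{C^2}\le\ep^4,\qquad\mathrm{inj}\ge\tfrac1{10}\ \text{ along }\Phi(\{1\}\times N). \]
The centre of $\Gamma$ contains the commutators of its generators, so $\Gamma\backslash N$ has diameter $O(\ep)$. All constants below are universal.

\begin{Lem}\label{limit}
Let $\Phi_i$ be charts of type $(\ep_i,c_i)$ in manifolds $\tilde M_i$, with $\ep_i\to0$. Then $c_i\to0$. A subsequence of the $\tilde M_i$, pointed at $\Phi_i(1,0,0)$, converges smoothly to a quotient of $\C H^2$ by a discrete subgroup of the centre of $N$, and $\Phi_i$ converges to the projection.
\end{Lem}
\pf A noncollapsed sequence of complete Einstein four-manifolds with fixed Einstein constant subconverges to a complete Einstein orbifold $M_\infty$ with isolated singularities. The convergence is smooth away from these points \cite{CN,An,BKN}. We may assume that $c_i\to c$ and that $\Phi_i$ converges to a local isometry from $((\frac12,2)\times N,g^c)$ to $M_\infty$.

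The function $|W|^2$ is analytic along every complete geodesic of $M_\infty$. If $c<0$, this contradicts \eqref{weyl} along a $\rho$-line. So $c=0$. By analyticity and completeness, $M_\infty=\C H^2/\Delta$, and we may take the limit of $\Phi_i$ to be the projection $\pi$.

Every $n\in N$ is a limit of elements of $\Gamma_i$. These subconverge to an isometry $n'$ of $M_\infty$ with $n'\circ\pi=\pi\circ n$. Thus $N$ normalizes the discrete group $\Delta$ and, being connected, centralizes it. The centralizer of $N$ in the isometry group of $\C H^2$ is the centre of $N$, which acts freely. So $M_\infty$ has no singular points. \qed

\begin{Lem}\label{step}
There is $\ep_0>0$ such that every chart of type $(\ep,c)$ with $\ep\le\ep_0$ has $c\ge-c_0/4$. If moreover $c\le-\ep^2$, the same manifold has a chart of type $(\ep',c')$ with
\[ \ep'=\sqrt2\,\ep\,(1+O(\sqrt\ep)),\qquad c'=2c\,(1+O(\sqrt\ep)). \]
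\end{Lem}
\pf The first assertion follows from Lemma \ref{limit}. That lemma also bounds the geometry of $\tilde M$, with all derivatives, within distance $10$ of the chart. Since $\Phi^*g$ is bounded in $C^2$, the map $\Phi$ is bounded in $C^3$.

We first smooth the central slice. Let $\Sigma(n)$ be the Riemannian centre of mass of $m\mapsto\Phi(1,nm)$, taken with respect to a standard bump function of radius $\sqrt\ep$ about the identity. Then $\Sigma$ is equivariant, it is $O(\sqrt\ep)$-close to $\Phi(1,\cdot)$ in $C^2$, and its $j$-th derivatives are $O(\ep^{-j/2})$. Pull back $g$ by the normal exponential map of $\Sigma$. The result is $ds^2+h_s$, $|s|\le1$. In a left-invariant coframe the coefficients of $h_s$ are $\Gamma$-invariant, with $j$-th derivatives $O(\ep^{-j/2-1})$.

Left-invariant derivatives of a function on $\Gamma\backslash N$ have mean zero. Iterating the mean value inequality therefore gives
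\[ \|u-\langle u\rangle\|_{C^0}\le(C\ep)^j\|u\|_{C^j}. \]
Taking $j$ large, we see that $h_s$ differs from the left-invariant tensor $\langle h_s\rangle$ by $O(\ep^{10})$ in $C^4$. So $ds^2+\langle h_s\rangle$ satisfies the quaternionic K\"ahler equations up to $O(\ep^{10})$, wherever it is uniformly positive.

Next we identify its initial data. They are $O(\sqrt\ep)$-close to those of the slice $\rho=1$ of $g^c$. Left-invariant metrics on $N$ are classified up to automorphism by one structure constant. For this slice the constant is $2(1+c)^{1/2}(1+2c)^{-3/2}$, which has nonzero derivative in $c$. Hence, after applying an automorphism $\theta=\mathrm{id}+O(\sqrt\ep)$ of $N$, the metric $\langle h_0\rangle$ is exactly the metric induced on $\rho=1$ by $g^{\tilde c}$, for some $\tilde c=c+O(\sqrt\ep)$.

An orthonormal coframe of a hypersurface determines a frame of $\Lambda^+$ along it. In this frame, the connection $A$ restricted to the hypersurface differs from the intrinsic Levi-Civita connection by the second fundamental form. For a quaternionic K\"ahler metric, the curvature of this restriction is twice the Hodge dual of the coframe. So the restricted connections of $ds^2+\langle h_s\rangle$ and of $g^{\tilde c}$ have the same curvature up to $O(\ep^{10})$. By Lemma \ref{slice}, the two second fundamental forms agree up to $O(\ep^{10})$.

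The Einstein equation is a second order ordinary differential equation for $\langle h_s\rangle$. By Gronwall's inequality, $ds^2+h_s$ agrees with $g^{\tilde c}$ up to $O(\ep^{10})$ in $C^2$, on the range of $s$ corresponding to $\frac14\le\rho\le1$. The same estimate keeps $h_s$ uniformly positive on this range, by continuity.

We now improve the estimate for $\tilde c$. A point of $\Sigma$ has $\rho$-coordinate $\rho_1=1+O(\sqrt\ep)$ in the old chart. Evaluate \eqref{weyl} at this point in both charts. Using $|c|\ge\ep^2$, we get
\[ \tilde c=c/\rho_1+O(\ep^4)=c\,(1+O(\sqrt\ep)). \]

Composing with $\delta_{1/2}$ gives an equivariant immersion of $[\frac12,2]\times N$, with lattice $\delta_2\theta\Gamma$ and parameter $c'=2\tilde c\in[-c_0,0]$. It remains to check the injectivity radius. In the limit spaces of Lemma \ref{limit} it is either infinite or strictly decreasing in $\rho$. It is therefore larger than $\frac1{10}$ at $\rho=\frac12$, and the condition holds if $\ep_0$ is small. \qed

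\noindent{\it Proof of Theorem \ref{bound}:\ \ } Put $r=c/d(\Gamma)^2$. We may assume that $r\le-2$. By incompressibility, the cusp lifts to an embedding of $(\rho_0,\infty)\times N$ into the universal covering of $M$. For large $\lambda$, its composition with $\delta_\lambda$ is a chart of type $(d(\Gamma)/\sqrt\lambda,\ c/\lambda)$.

Apply Lemma \ref{step} repeatedly, obtaining charts of types $(\ep_j,c_j)$, $j\ge1$. The $\ep_j$ grow geometrically, and each step multiplies $c_j/\ep_j^2$ by $1+O(\sqrt{\ep_j})$. For small $\ep_0$ all partial products of these factors lie in $[\frac12,2]$. Thus $c_j/\ep_j^2\le r/2\le-1$, and the process continues until $\ep_0/2<\ep_j\le\ep_0$. At that stage $c_j\ge-c_0/4$, and hence $r\ge-2c_0/\ep_0^2$. \qed

\begin{Rem}\rm
Suppose that the exact hypermultiplet moduli space of a rigid Calabi--Yau threefold is an incompressible completion. Then Theorem \ref{bound} bounds the Euler number of the threefold in terms of the lattice $\Gamma$ alone. We have not proved the bound for compressible cusps.
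\end{Rem}

\appendix
\section{The Heisenberg-invariant equations}
Here we carry out the two computations with $N$-invariant data used above.

\begin{Lem}\label{inv}
For $\kappa>0$, every $q\in\cH_l$ depending only on $\rho$ lies in the image of $L$.
\end{Lem}
\pf Take $\psi,b,u$ to be functions of $\rho$, with $b$ real, and put $\sigma=-\frac52u$, $\tau=-\frac32u$. Lemma \ref{lin} gives
\[ \cL_2=\tfrac12\rho\psi',\qquad\cL_1=\tfrac12(\rho u'-u),\qquad\cL_0=(\rho b)'. \]
So the equation is solved by
\[ \psi=-2\int_\rho^\infty q_2\frac{d\rho}\rho,\qquad u=-2\rho\int_\rho^\infty q_1\frac{d\rho}{\rho^2},\qquad b=\frac1\rho\int_0^\rho q_0\,d\rho . \]
Put $\xi=\psi(0)$ and $c=2\int_0^\infty q_0\,d\rho$. Hardy's inequality, applied separately for $\rho\le1$ and $\rho\ge1$, shows that $\psi-\xi\chi$, $u$ and $b-c(1-\chi)/2\rho$ lie in $\cH_{l+1}$. Since $E\xi=\xi\chi$ for constant $\xi$, this is a solution of the required form. \qed

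\begin{Lem}\label{slice}
For small $|c|$, the map which sends a left-invariant connection on $N$ to its curvature is a local diffeomorphism at the restriction of $(\alpha,B^c)$ to $\rho=1$.
\end{Lem}
\pf Both spaces have dimension nine. It suffices to show that the derivative is injective for $c=0$, where $\alpha=\eta/2$ and $B=dw$. Vary $\alpha$ by $a_1\eta+\bar a\,dw+a\,d\bar w$ and $B$ by $b\,dw+\psi\,d\bar w+\sigma\eta$. The variation of $F$ is
\[ \tfrac i2\big((2\re b-a_1)\,dw\wedge d\bar w+\sigma\,\eta\wedge d\bar w+\bar\sigma\,dw\wedge\eta\big). \]
If it vanishes, then $\sigma=0$ and $a_1=2\re b$. The variation of $G$ is then
\[ \tfrac i2\,\eta\wedge\big((b+2a_1)\,dw+\psi\,d\bar w\big)+ia\,d\bar w\wedge dw . \]
If this vanishes too, then $a=\psi=0$ and $b=-2a_1$. Hence $a_1=b=0$. \qed

\end{document}
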